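\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sF}{\mathscr F}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}

\begin{document}

\title{Short proofs for potentially Du~Bois spaces}
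\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Graf and Kov\'acs proved that a normal potentially Du~Bois variety is Du~Bois in
  codimension two, that it is log canonical if its canonical divisor is Cartier, and
  that it can fail to be Du~Bois if the canonical divisor is only $\Q$-Cartier. We
  give a short proof of their theorem, including the version with a boundary. The
  counterexample is a cone over $C\times C$, where $C$ is any curve of genus two. It
  can be given any index $r\ge 2$, which confirms their conjecture that the indices
  $2$ and $3$ occur.
\end{abstract}

\maketitle

\section{Introduction}

Part of the coherent cohomology of a smooth projective variety $X$ is governed by
topology: by Hodge theory, every class in $H^i(X,\sO_X)$ comes from
$H^i(X^{\mathrm{an}},\C)$. Du~Bois singularities \cite{DB81,Ste83} are defined by a
local condition under which this remains true. They include rational singularities
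\cite{Kov99} and log canonical singularities \cite{KK10}.

Kov\'acs \cite{Kov11} extended the condition to pairs $(X,\Sigma)$, with the ideal
sheaf of the closed subset $\Sigma$ taking the place of $\sO_X$. A pair can be
Du~Bois although neither of its members is, and this raises the following question.

\begin{ques}
  What does the existence of a Du~Bois pair $(X,\Sigma)$ with $\Sigma\ne X$ say about
  the singularities of $X$?
\end{ques}

\begin{dfn}[{\cite[Def.~1.3]{GK14}}]
  A variety is \emph{potentially Du~Bois} if each of its points has a Zariski-open
  neighbourhood $U$ with a closed subset $\Sigma\subsetneq U$ for which $(U,\Sigma)$
  is a Du~Bois pair.
\end{dfn}

\noindent
The purpose of this note is to give a short proof of the answer found by Graf and
Kov\'acs.

\begin{thm}[{\cite[Thm.~1.4]{GK14}}]\label{thm:main}
  The following hold for normal complex varieties.
  \begin{enumerate}
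  \item If $X$ is potentially Du~Bois, then $X$ is Du~Bois outside a closed subset of
    codimension at least three.
  \item Suppose that $(X,\Sigma)$ is a Du~Bois pair with $\Sigma\ne X$, and that
    $\Delta$ is a reduced effective divisor with $\supp\Delta\subseteq\Sigma$ and
    $K_X+\Delta$ Cartier. Then the pair $(X,\Delta)$ is log canonical, and $X$ is
    Du~Bois. In particular, a potentially Du~Bois $X$ with $K_X$ Cartier is both log
    canonical and Du~Bois.
  \item Some normal threefold $X$ with an isolated singularity and with $K_X$
    $\Q$-Cartier is potentially Du~Bois without being Du~Bois. Thus the codimension
    in (\ref{thm:main}.1) cannot be improved.
  \end{enumerate}
\end{thm}

The condition $\Sigma\ne X$ in (\ref{thm:main}.2) is implicit in \cite{GK14}; the
pair $(X,X)$ is always Du~Bois. The threefold constructed in \cite{GK14} has index
$4$, and it is conjectured in \cite[Rem.~1.6]{GK14} that the indices $2$ and $3$ are
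possible too. The construction given here proves this.

\begin{cor}[Possible indices]\label{cor:index}
  A positive integer $r$ is the index of a normal, potentially Du~Bois, non-Du~Bois
  threefold with an isolated singularity if and only if $r\ge2$.
\end{cor}

Let us explain what the proofs owe to earlier work. The closest precedent for the
example is due to Kov\'acs and Schwede \cite[Ex.~2.14]{KS16}. They take a cone over
$W\times\mathbb P^n$, with $K_W$ ample and $n\ge2$, polarized by
$\omega_W\boxtimes\sO(1)$. Their boundary is pulled back from the second factor, and
subtracting it kills all cohomology of that factor. We use the same K\"unneth
mechanism. Their cone has dimension at least four, and its canonical divisor is not
$\Q$-Cartier. The new point is that both defects disappear when $\mathbb P^n$ is
replaced by a curve of genus two, polarized by a \emph{torsion twist} of its
canonical bundle. A degree one divisor without cohomology on a genus two curve also
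appears, as a theta characteristic, in \cite[\S\S5--6]{GK14}.

For $\Sigma=\emptyset$, statement (\ref{thm:main}.2) goes back to \cite{Kov99}. The
idea of obtaining forms with simple poles by dualizing the Du~Bois complex is taken
from Kov\'acs, Schwede and Smith \cite[\S3]{KSS10}. Their criterion for
Cohen--Macaulay varieties is extended in \cite[Thm.~D]{KS16} to divisors $\Sigma$
with Cohen--Macaulay ideal sheaf. The argument of \cite{KSS10} computes a cohomology
sheaf of the dual complex with the help of a dimension estimate. We need only one
morphism, and no estimate. For extension theorems in all degrees, proved with mixed
Hodge modules, see Park \cite{Par23}.

Finally, Lemma~\ref{lem:formula} is standard, Lemma~\ref{lem:cone} is a special case
of the cone criterion of \cite[Thm.~2.5]{GK14} (cf.\ \cite[Thm.~4.4]{Ma15}), and
Proposition~\ref{prp:support} is the easiest case of a known bound on supports (see
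\cite[proof of Thm.~6.1]{CHSW08} and the discussion of \cite[Lem.~2.15]{BPS26}). We
prove all three below. No result of \cite{GK14} is used.

\subsection{Outline of proofs}

Each part of Theorem~\ref{thm:main} comes from one application of the excision
formula in Lemma~\ref{lem:formula}.

For (\ref{thm:main}.1) we apply it to the normalization of $\Sigma$. The Du~Bois
complexes of $X$ and $\Sigma$ have the same higher cohomology sheaves, and the
formula shows that these are supported in dimension at most $\dim\Sigma-2$. This
replaces the reduction to surfaces in \cite{GK14}, which needs a Bertini theorem and
the theorem that Du~Bois singularities deform.

For (\ref{thm:main}.2) we apply it to a resolution $\pi\colon Y\to X$. We get a
morphism $R\pi_*\sO_Y(-D)\to\sI_\Sigma$ with $D$ reduced, and Grothendieck duality
turns it into the required bound on discrepancies. This replaces the Steenbrink-type
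vanishing theorem and the double induction from \cite[\S17]{GKKP11} that are used in
\cite{GK14}. (That route also extends forms of lower degree, which
Theorem~\ref{thm:main} does not require.) As in \cite{GK14}, the last step from ``log
canonical'' to ``Du~Bois'' is the theorem of Koll\'ar and Kov\'acs.

For (\ref{thm:main}.3) we apply it to the blowup of the vertex of a cone. In
\cite{GK14} the base of the cone is a member of a non-free linear system on the
product of a genus two curve and a ruled surface over a genus seven curve. Here the
base is $C\times C$, and only Riemann--Roch on $C$ and the K\"unneth formula are
needed.

\subsection{Notation, definitions, and conventions}

Schemes are separated and of finite type over $\C$, and varieties are integral.
Closed subsets, including preimages and singular loci, carry the reduced structure.
They may be empty, reducible, or of mixed dimension. A \emph{reduced pair}
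$(X,\Sigma)$ is a reduced scheme together with a closed subset, whose ideal sheaf is
written $\sI_\Sigma$. We write $h^i$ for the cohomology sheaves of a complex and
abbreviate ``simple normal crossing'' to \emph{snc}. The \emph{index} of a normal
variety $X$ is the least $r\ge1$ such that $rK_X$ is Cartier.

\subsection{Du~Bois singularities and Du~Bois pairs}

To a reduced pair $(X,\Sigma)$ one attaches an object $\DB{X,\Sigma}$ of
$D^b_{\mathrm{coh}}(X)$, with no cohomology in negative degrees, and a natural
morphism $\sI_\Sigma\to\DB{X,\Sigma}$. The pair is \emph{Du~Bois} if this morphism is
an isomorphism. One sets $\DB X=\DB{X,\emptyset}$ and calls $X$ \emph{Du~Bois} if
$(X,\emptyset)$ is. We use the following basic properties, for which see
\cite{DB81}, \cite[\S3]{Kov11} and \cite[\S6.1]{Kol13}. All objects and morphisms in
the list are compatible with restriction to open subsets of $X$.

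\begin{enumerate}[label=(P\arabic*)]
\item\label{P:funct} A morphism $\pi\colon Y\to X$ and closed subsets with
  $\pi(\Gamma)\subseteq\Sigma$ give a morphism
  $\pi^*\colon\DB{X,\Sigma}\to R\pi_*\DB{Y,\Gamma}$, compatible with the pull-back of
  functions $\sI_\Sigma\to R\pi_*\sI_\Gamma$ \cite[Prop.~3.11]{Kov11}.
\item\label{P:triangle} There is a distinguished triangle
  \[
  \DB{X,\Sigma}\longrightarrow\DB X\longrightarrow\DB\Sigma\xrightarrow{\ +1\ },
  \]
  and the natural morphisms map the ideal sheaf sequence of $\Sigma$ to it. Hence
  $(X,\Sigma)$ is a Du~Bois pair whenever $X$ and $\Sigma$ are both Du~Bois.
\item\label{P:excision} If in \ref{P:funct} the morphism $\pi$ is proper, is an
  isomorphism over $X\setminus\Sigma$, and $\Gamma=\pi^{-1}(\Sigma)$, then $\pi^*$ is
  an isomorphism. This is \cite[Prop.~4.11]{DB81}, rewritten by means of
  \ref{P:triangle}.
\item\label{P:smooth} Smooth schemes, and snc divisors in them, are Du~Bois.
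\item\label{P:normal} If $X$ is normal, then $\sO_X\to h^0(\DB X)$ is an isomorphism
  \cite[Prop.~5.2]{Sai00}.
\end{enumerate}

\section{A formula and a Du~Bois criterion}

This section contains the formula used in all three proofs, and its consequence for
cones.

\begin{lem}[Excision formula]\label{lem:formula}
  Let $(X,Z)$ be a reduced pair, and let $\pi\colon Y\to X$ be a proper morphism that
  is an isomorphism over $X\setminus Z$. Assume that $Y$ is smooth and that
  $D=\pi^{-1}(Z)$ is either smooth or an snc divisor. Then
  \[
  \DB{X,Z}\simeq R\pi_*\sI_D,
  \]
  and the natural morphism $\sI_Z\to\DB{X,Z}$ corresponds to the pull-back of
  functions.
\end{lem}

\begin{proof}
  We have $\sI_D\simeq\DB{Y,D}$ by \ref{P:smooth} and \ref{P:triangle}. Now apply
  \ref{P:excision} and the compatibility in \ref{P:funct}.
\end{proof}

\subsection{Cones over pairs}

\begin{ntn}[Affine cones]\label{ntn:cone}
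  Let $T$ be a smooth projective variety of positive dimension and $M$ an ample
  divisor on $T$. Put
  \[
  X=\Spec\bigoplus_{m\ge0}H^0(T,mM),\qquad Y=\Spec_T\bigoplus_{m\ge0}\sO_T(mM).
  \]
  Let $P\in X$ be the vertex, $q\colon Y\to T$ the line bundle projection, and
  $E\subset Y$ the zero section.
\end{ntn}

We recall two standard facts from \cite[\S3.1]{Kol13}. First, $X$ is a normal
variety, and the natural morphism $\pi\colon Y\to X$ is proper, contracts $E$ to $P$,
and maps $Y\setminus E$ isomorphically onto $X\setminus\{P\}$. Second, for an integer
$k$, by \cite[Prop.~3.14]{Kol13},
\begin{equation}\label{eq:cartier}
  kK_X\text{ is Cartier}\quad\Longleftrightarrow\quad
  kK_T\sim mM\text{ for some }m\in\mathbb Z.
\end{equation}

\begin{lem}[A Du~Bois criterion for cones]\label{lem:cone}
  In Notation~\ref{ntn:cone}, let $F\subset T$ be a smooth divisor, possibly zero.
  Set $D=E+q^*F$ and $\Sigma=\pi(D)$, so that $\Sigma=\{P\}$ if $F=0$. Then
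  $(X,\Sigma)$ is a Du~Bois pair if and only if $H^i(T,mM-F)=0$ for all $i,m\ge1$.
\end{lem}

\begin{proof}
  The divisor $D$ is snc and equals $\pi^{-1}(\Sigma)$, so
  $\DB{X,\Sigma}\simeq R\pi_*\sO_Y(-D)$ by Lemma~\ref{lem:formula}. We have
  $\pi_*\sO_Y=\sO_X$, and a function vanishes on $\Sigma$ exactly when its pull-back
  vanishes on $D$. Thus $\pi_*\sO_Y(-D)=\sI_\Sigma$, and the pair is Du~Bois if and
  only if $R^i\pi_*\sO_Y(-D)=0$ for $i\ge1$. Since $X$ and $q$ are affine, this sheaf
  is the one associated with the module
  \[
  H^i\big(Y,\sO_Y(-D)\big)=H^i\big(T,q_*\sO_Y(-E)\otimes\sO_T(-F)\big)
  =\bigoplus_{m\ge1}H^i(T,mM-F).\qedhere
  \]
\end{proof}

\section{Proof of Theorem~(\ref{thm:main}.1)}

\begin{prp}\label{prp:support}
  Let $V$ be a reduced scheme of dimension at most $d$. Then the sheaves
  $h^i(\DB V)$, $i\ge1$, vanish outside a closed subset of dimension at most $d-2$
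  (which is empty if $d\le1$).
\end{prp}

\begin{proof}
  Let $\nu\colon V'\to V$ be the normalization, $S=V_\sing$ and $S'=\nu^{-1}(S)$. The
  scheme $V'$ is normal, while $S$ and $S'$ are reduced of dimension at most $d-1$.
  So the closed set
  \[
  S_\sing\cup\nu(S'_\sing)\cup\nu(V'_\sing)
  \]
  has dimension at most $d-2$. After removing it from $V$, we may assume that $S$,
  $S'$ and $V'$ are smooth. Then $\DB S\simeq\sO_S$, and since $\nu$ is finite,
  Lemma~\ref{lem:formula} gives $\DB{V,S}\simeq\nu_*\sI_{S'}$. The triangle
  \ref{P:triangle} now reads
  \[
  \nu_*\sI_{S'}\longrightarrow\DB V\longrightarrow\sO_S\xrightarrow{\ +1\ }.
  \]
  Its outer terms are sheaves, so $h^i(\DB V)=0$ for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~(\ref{thm:main}.1)]
  Let $n=\dim X$. The claim is local, so we may assume that there is a Du~Bois pair
  $(X,\Sigma)$ with $\dim\Sigma\le n-1$. As $\DB{X,\Sigma}\simeq\sI_\Sigma$ is a
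  sheaf, \ref{P:triangle} gives
  \[
  h^i(\DB X)\simeq h^i(\DB\Sigma)\qquad\text{for all } i\ge1.
  \]
  By Proposition~\ref{prp:support}, these sheaves vanish outside a closed subset of
  dimension at most $n-3$. By \ref{P:normal}, $X$ is Du~Bois outside that subset.
\end{proof}

\section{Proof of Theorem~(\ref{thm:main}.2)}

We first recall the form of Grothendieck duality that we need
\cite[VII.3.4]{Har66}. Let $X$ be a normal variety of dimension $n$, with dualizing
complex $\omega_X^\bullet$. Its lowest cohomology sheaf is
$h^{-n}(\omega_X^\bullet)=\omega_X=\sO_X(K_X)$, so there is a canonical morphism
$\omega_X\to\omega_X^\bullet[-n]$. If $\pi\colon Y\to X$ is proper and birational, $Y$
is smooth, and $\sF$ is a coherent sheaf on $Y$, then
\begin{equation}\label{eq:duality}
  \Hom_{D(X)}\big(R\pi_*\sF,\omega_X^\bullet[-n]\big)\simeq\Hom_Y(\sF,\omega_Y).
  \tag{$*$}
\end{equation}
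This is compatible with restriction to open subsets of $X$, and it is the obvious
identification over any open set where $\pi$ is an isomorphism.

\begin{prp}[Top forms have simple poles]\label{prp:poles}
  Let $(X,\Sigma)$ be a Du~Bois pair, where $X$ is a normal variety of dimension $n$
  and $\Sigma\ne X$. Let $\sigma$ be a rational $n$-form with
  $\sI_\Sigma\cdot\sigma\subseteq\omega_X$. Then $\sigma$ has at most a simple pole
  along every prime divisor $G$ over $X$.
\end{prp}

\begin{proof}
  Choose a resolution $\pi\colon Y\to X$ on which $G$ appears, and a closed set $Z$
  with $\Sigma\subseteq Z\subsetneq X$ such that $\pi$ is an isomorphism over
  $U=X\setminus Z$. After further blowups over $Z$, we may assume that
  $D=\pi^{-1}(Z)$ is an snc divisor.

  Since $\Sigma\subseteq Z$, property \ref{P:funct} applied to the identity of $X$
  gives a morphism $\DB{X,Z}\to\DB{X,\Sigma}$. Using Lemma~\ref{lem:formula} and the
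  Du~Bois hypothesis, form the composite
  \[
  R\pi_*\sO_Y(-D)\simeq\DB{X,Z}\longrightarrow\DB{X,\Sigma}\simeq\sI_\Sigma
  \xrightarrow{\ \cdot\,\sigma\ }\omega_X\longrightarrow\omega_X^\bullet[-n].
  \]
  Over $U$, the part from $R\pi_*\sO_Y(-D)$ to $\sI_\Sigma$ is the identity of
  $\sO_U$. So by \eqref{eq:duality} the composite corresponds to a homomorphism
  $\sO_Y(-D)\to\omega_Y$ that is multiplication by $\sigma$ on the dense open set
  $\pi^{-1}(U)$. In other words, $\sigma\in H^0(Y,\omega_Y(D))$. As $D$ is reduced,
  the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~(\ref{thm:main}.2)]
  The claim is local and $K_X+\Delta$ is Cartier, so we may assume that there is a
  rational $n$-form $\sigma$ with $\dv_X(\sigma)=-\Delta$. Use $\sigma$ to define the
  canonical divisors of $X$ and of its resolutions $\pi\colon Y\to X$. Then
  $K_X+\Delta=0$, and
  \[
  K_Y-\pi^*(K_X+\Delta)=\dv_Y(\sigma).
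  \]
  Thus the discrepancy of $(X,\Delta)$ along a prime divisor $G$ over $X$ is the
  order of $\sigma$ along $G$.

  Since $\Delta$ is reduced and supported in $\Sigma$, we have
  $\sI_\Sigma\subseteq\sO_X(-\Delta)$, and therefore
  $\sI_\Sigma\cdot\sigma\subseteq\omega_X$. By Proposition~\ref{prp:poles}, every
  discrepancy is at least $-1$. So $(X,\Delta)$ is log canonical. The underlying
  variety of a log canonical pair is Du~Bois \cite[Thm.~1.4]{KK10}, so $X$ is
  Du~Bois. The last assertion of (\ref{thm:main}.2) follows by working locally and
  taking $\Delta=0$.
\end{proof}

\section{Proof of Theorem~(\ref{thm:main}.3)}

\noindent
We prove a sharper statement, in which the index is prescribed.

\begin{thm}[Examples of every index]\label{thm:example}
  For every $r\ge2$ there is a Du~Bois pair $(X,\Sigma)$ such that $X$ is a normal
  affine threefold of index $r$ with a single singular point, $\Sigma$ is a prime
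  divisor, and $X$ is not Du~Bois.
\end{thm}

\noindent
The pair is the cone over the following surface and curve.

\begin{prp}[The base of the cone]\label{prp:surface}
  For every $r\ge2$ there are a smooth projective surface $T$, a smooth irreducible
  curve $F\subset T$ and an ample divisor $M$ on $T$ with these properties.
  \begin{enumerate}
  \item $H^i(T,mM-F)=0$ for all $i,m\ge1$.
  \item $H^1(T,M)\ne0$.
  \item $kK_T$ is linearly equivalent to an integer multiple of $M$ if and only if
    $r$ divides $k$.
  \end{enumerate}
\end{prp}

\subsection{Proof of Proposition~\ref{prp:surface}}

We give the construction and then check the three properties.

\subsubsection*{Step 1: Construction}

Let $C$ be a smooth projective curve of genus two. Let $\eta$ be a divisor whose
class has order exactly $r$ in the abelian surface $\Pic^0C$, and put $L=K_C+\eta$.
Since $\eta\not\sim0$, we have $H^1(C,L)\simeq H^0(C,-\eta)^\vee=0$. By
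Riemann--Roch, $H^0(C,L)$ is then one-dimensional. Choose a point $p\in C$ at which
its generator does not vanish. Then $L-p$ has no sections and has Euler
characteristic zero, so
\begin{equation}\label{eq:acyclic}
  H^0(C,L-p)=H^1(C,L-p)=0.
\end{equation}
For divisors $A,B$ on $C$, write $(A,B)$ for $\mathrm{pr}_1^*A+\mathrm{pr}_2^*B$ on
$C\times C$. Set
\[
T=C\times C,\qquad M=(K_C,\,K_C+\eta),\qquad F=C\times\{p\}.
\]
Both entries of $M$ have degree two, so $M$ is ample.

\subsubsection*{Step 2: Proof of (\ref{prp:surface}.1)}

We apply the K\"unneth formula to $mM-F=(mK_C,\,mL-p)$. If $m=1$, the second entry has
no cohomology at all by \eqref{eq:acyclic}, and hence neither does $M-F$. If $m\ge2$,
the entries have degrees $2m$ and $2m-1$. Both exceed $\deg K_C=2$, so both entries
have vanishing $H^1$, and $mM-F$ has no higher cohomology.

\subsubsection*{Step 3: Proof of (\ref{prp:surface}.2)}

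By the K\"unneth formula, $H^1(T,M)$ contains $H^1(C,K_C)\otimes H^0(C,L)\simeq\C$.

\subsubsection*{Step 4: Proof of (\ref{prp:surface}.3)}

We have $K_T=(K_C,K_C)$, so $rK_T\sim rM$. Conversely, suppose that $kK_T\sim mM$.
Comparing degrees on $C\times\{p\}$ gives $k=m$. Restricting to $\{p\}\times C$ then
gives $k\eta\sim0$, so $r$ divides $k$. \qed

\subsection{Proof of Theorem~\ref{thm:example}}

Take $T$, $F$ and $M$ from Proposition~\ref{prp:surface}, and define $X$ and $\Sigma$
as in Notation~\ref{ntn:cone} and Lemma~\ref{lem:cone}. Then $X$ is a normal affine
threefold, smooth away from the vertex $P$, and $\Sigma=\pi(q^{-1}(F))$ is a prime
divisor. The index of $X$ is $r$ by \eqref{eq:cartier} and (\ref{prp:surface}.3). The
pair $(X,\Sigma)$ is Du~Bois by Lemma~\ref{lem:cone} and (\ref{prp:surface}.1).

If $X$ were Du~Bois, then $(X,\{P\})$ would be a Du~Bois pair by \ref{P:triangle}.
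Lemma~\ref{lem:cone}, applied to the zero divisor, would give $H^1(T,M)=0$, contrary
to (\ref{prp:surface}.2). Hence the non-Du~Bois locus of $X$ is exactly $\{P\}$,
which has codimension three. This proves Theorem~\ref{thm:example}, and with it
Theorem~(\ref{thm:main}.3). \qed

\begin{rem}
  The same steps give isolated examples of every index $r\ge2$ in every dimension
  $n\ge3$. Take $T=C^{n-1}$, $M=(K_C,\dots,K_C,L)$ and $F=C^{n-2}\times\{p\}$. In
  Step~3, use the summand $H^1(C,K_C)\otimes H^0(C,K_C)^{\otimes(n-3)}\otimes
  H^0(C,L)$.
\end{rem}

\section{Proof of Corollary~\ref{cor:index}}

Every $r\ge2$ occurs by Theorem~\ref{thm:example}. A normal potentially Du~Bois
variety of index one is Du~Bois by Theorem~(\ref{thm:main}.2), so $r=1$ does not
occur. \qed

\end{document}
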